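\documentclass[11pt,leqno]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D_0}
\newcommand{\one}{\mathbf 1}
\newcommand{\hp}{\hat\varphi}
\newcommand{\M}{M^{\hat\varphi}_u}
\DeclareMathOperator{\dom}{dom}

\title{A Direct Proof of the Maximum Lebesgue Extension Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Owari proved that a finite monotone convex function on $L^\infty$ obeying
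the dominated convergence theorem has a largest extension, to a solid space
of random variables, that still obeys it. He also gave formulas for the
extension and its domain. His proof changes the measure, makes the domain an
order-continuous Banach lattice, and applies the extended Namioka--Klee
theorem. We prove the same theorem, formulas included, with one convexity
inequality in place of all these steps. The only outside results used are
the Hahn--Banach, Radon--Nikod\'ym and monotone convergence theorems.

\medskip\noindent
\textbf{Key words:} monotone convex functions, Lebesgue property, solid
spaces, convex risk measures.
\end{abstract}

\section{Introduction}

A convex risk measure is often specified for bounded positions first, and
then evaluated at unbounded ones by truncation. This is safe as long as the
dominated convergence theorem holds for it. For a function $\varphi$ on a
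solid space $\X$ of random variables, the requirement reads
\begin{equation}\label{eq:leb}
  |X_n|\le Y\in\X\ \ (\forall n),\quad X_n\to X\text{ a.s.}
  \quad\Longrightarrow\quad \varphi(X_n)\to\varphi(X),
\end{equation}
and is known as the \emph{Lebesgue property}. Owari \cite{Ow1} asked how far
it can be carried beyond $L^\infty$.

\begin{question}
Let $\varphi_0:L^\infty\to\R$ be monotone and convex, with the Lebesgue
property. Among its monotone convex extensions to solid spaces that satisfy
\eqref{eq:leb}, is there one that extends all the others?
\end{question}

For $\varphi_0=\E$, the integral on $L^1$ is such an extension. The main
theorem of \cite{Ow1}, restated below as Theorem~\ref{thm:main}, gives an
affirmative answer in general. The extension $\hp$ is defined by the dual
formula for $\varphi_0$. Its domain $\M$ consists of those $X$ for which
$\hp(\alpha|X|\one_{\{|X|>N\}})\to0$ as $N\to\infty$, for every $\alpha>0$.

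It is easy to see that no larger domain is possible. The substance of the
theorem is that $\hp$ does satisfy \eqref{eq:leb} on $\M$, and in \cite{Ow1}
this is deduced from automatic continuity on a Banach lattice built for the
purpose. We estimate $|\hp(X_n)-\hp(X)|$ directly instead. By convexity, $t$
times this quantity is at most $\hp(X+t|X_n-X|)-\hp(X)$ for every $t\ge1$.
Cut $|X_n-X|$ into a bounded part and a tail. The bounded part is negligible
by the hypothesis on $\varphi_0$, and the tail by the definition of $\M$.
What remains is a finite bound independent of $t$, so the error tends to
zero. Inequality \eqref{eq:key} records this argument; the rest of the proof
sets up the objects in the statement and checks maximality.

\section{Preliminaries}

Fix a probability space $(\Omega,\mathcal F,\Prob)$. Let $L^0$ be the space
of real random variables, identified and ordered almost surely, and $L^0_+$
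its positive cone. A \emph{solid space} is a linear subspace $\X\subset L^0$
that contains $X$ whenever $|X|\le|Y|$ for some $Y\in\X$. \emph{Monotone}
means nondecreasing. For $X\in L^0$ and real $N>0$ we denote the tail of $X$
by
\[
  T_NX:=|X|\one_{\{|X|>N\}}.
\]
Thus $T_NX\le|X|$, and $T_NX\downarrow0$ a.s.\ as $N\to\infty$.

\begin{assumption}\label{as}
Throughout, $\varphi_0:L^\infty\to\R$ is monotone and convex, satisfies
\eqref{eq:leb} on $L^\infty$, and $\varphi_0(0)=0$.
\end{assumption}

This is the hypothesis of \cite{Ow1}. The last condition can always be
arranged by subtracting a constant.

\begin{definition}
A \emph{Lebesgue extension} of $\varphi_0$ is a pair $(\varphi,\X)$, where
$\X\supset L^\infty$ is a solid space and $\varphi:\X\to(-\infty,\infty]$ is
a monotone convex function that satisfies \eqref{eq:leb} and equals
$\varphi_0$ on $L^\infty$.
\end{definition}

\subsection{Dual Representation on $L^\infty$}

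The conjugate of $\varphi_0$ and its domain are
\[
  \varphi_0^*(Z):=\sup_{X\in L^\infty}\bigl(\E[XZ]-\varphi_0(X)\bigr)
  \quad(Z\in L^1),\qquad
  \dom\varphi_0^*:=\{Z\in L^1:\varphi_0^*(Z)<\infty\}.
\]
Taking $X=-k\one_{\{Z<0\}}$ gives $\varphi_0^*(Z)\ge k\E[Z^-]$ for all
$k\ge0$. Hence $\varphi_0^*\ge0$, and every $Z\in\dom\varphi_0^*$ is
nonnegative.

The following lemma and its proof are standard; see
\cite[Proposition~1.1]{CKT}. We use the Hahn--Banach theorem in this form: a
real-valued convex function $p$ on a vector space with $p(0)=0$ dominates a
linear functional (\cite[Theorem~5.53]{AB}, applied to the zero subspace).

\begin{lemma}\label{lem:dual}
For every $X\in L^\infty$,
$\varphi_0(X)=\max_{Z\in\dom\varphi_0^*}\bigl(\E[XZ]-\varphi_0^*(Z)\bigr)$.
\end{lemma}

\begin{proof}
The inequality ``$\ge$'' holds by the definition of $\varphi_0^*$. Choose a
linear functional $\ell$ on $L^\infty$ with
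\[
  \ell(H)\le p(H):=\varphi_0(X+H)-\varphi_0(X),\qquad H\in L^\infty.
\]
If $H\le0$ then $\ell(H)\le p(H)\le0$, so $\ell$ is positive. If
$A_n\downarrow\emptyset$ then $0\le\ell(\one_{A_n})\le p(\one_{A_n})\to0$ by
\eqref{eq:leb}. Thus $A\mapsto\ell(\one_A)$ is a finite measure vanishing on
$\Prob$-null sets, and it has a density $Z\in L^1$. The identity
$\ell(H)=\E[HZ]$ holds for simple $H$, hence for all $H\in L^\infty$ by
positivity and uniform approximation. Now $\ell\le p$ says that the supremum
defining $\varphi_0^*(Z)$ is attained at $X$, that is,
$\varphi_0^*(Z)=\E[XZ]-\varphi_0(X)$.
\end{proof}

\subsection{Earlier proofs and related arguments}

The proof in \cite[Section~4]{Ow1} has four stages. It introduces the gauge
seminorm of $\hp$ and shows that it is order continuous on $\M$. It
constructs, by exhaustion, a probability measure whose null functions are
those of the seminorm, and passes to the quotient. It proves that the
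quotient is complete. Finally it invokes the extended Namioka--Klee theorem
\cite{BF}, by which a finite monotone convex function on a Banach lattice is
norm continuous. None of these stages is needed below. What we keep from
\cite{Ow1} is the construction of $(\hp,\M)$, the elementary arguments for
Lemmas~\ref{lem:hat} and~\ref{lem:space} and for maximality, and the idea of
separating a bounded part from a tail, which is applied there to the
seminorm.

Gauge norms also underlie the later construction of maximal domains for risk
measures by Liebrich and Svindland \cite{LS}. A different way to verify
\eqref{eq:leb}, through weak compactness of the level sets of a conjugate,
is given in \cite{Ow2} for spaces contained in $L^1(\mathbb Q)$ with
$\mathbb Q\sim\Prob$.

Magnifying a small perturbation is a familiar use of convexity. A one-sided
version appears in \cite[Section~6]{Ow1}, to show that a function ignores
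certain null sets. The two arguments closest to ours are the following.
Cheridito, Kupper and Tangpi \cite[Proposition~1.1]{CKT} use the device to
transfer continuity from above from one point to another, and then obtain
continuity from below through a Daniell--Stone representation. Gao and
Xanthos \cite[proof of Theorem~1.4]{GX} use a two-sided estimate like
\eqref{eq:slope} to prove automatic continuity, with completeness supplying
a bound for the magnified perturbation. Our observation is that on $\M$
truncation supplies such a bound. Both halves of the limit then follow from
one inequality, with no topology on the domain.

\section{Statement of the Main Result}

Following \cite{Ow1}, let
\[
  \D:=\{X\in L^0:\ \E[X^-Z]<\infty\text{ for all }Z\in\dom\varphi_0^*\}.
\]
This convex cone contains $L^\infty$ and $L^0_+$. Define
\begin{align}
  \hp(X)&:=\sup_{Z\in\dom\varphi_0^*}\bigl(\E[XZ]-\varphi_0^*(Z)\bigr),
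    \qquad X\in\D,\label{eq:hat}\\
  \M&:=\Bigl\{X\in L^0:\ \lim_{N\to\infty}\hp(\alpha T_NX)=0
    \text{ for all }\alpha>0\Bigr\}.\label{eq:M}
\end{align}

\begin{lemma}\label{lem:hat}
The function $\hp:\D\to(-\infty,\infty]$ is monotone and convex, equals
$\varphi_0$ on $L^\infty$, and satisfies
\begin{equation}\label{eq:below}
  \hp(Y)=\lim_{k\to\infty}\varphi_0(Y\wedge k),\qquad Y\in L^0_+.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dual}, $\dom\varphi_0^*$ is nonempty and $\hp=\varphi_0$
on $L^\infty$. Each function $X\mapsto\E[XZ]-\varphi_0^*(Z)$ in
\eqref{eq:hat} is monotone, convex and $(-\infty,\infty]$-valued, hence so
is their supremum. For \eqref{eq:below}, write
$\E[YZ]=\sup_k\E[(Y\wedge k)Z]$ by monotone convergence and interchange the
two suprema.
\end{proof}

\begin{theorem}[{Owari \cite[Theorem~3.5]{Ow1}}]\label{thm:main}
Under Assumption~\ref{as}, $(\hp,\M)$ is the maximum Lebesgue extension of
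$\varphi_0$. More precisely:
\begin{enumerate}
\item[(1)] $\M$ is a solid space with $L^\infty\subset\M\subset\D$. On $\M$,
  the function $\hp$ is finite, monotone and convex, has the Lebesgue
  property, and extends $\varphi_0$.
\item[(2)] Every Lebesgue extension $(\varphi,\X)$ of $\varphi_0$ satisfies
  $\X\subset\M$ and $\varphi=\hp|_{\X}$.
\end{enumerate}
\end{theorem}

\section{Tail Estimates and Proof of Theorem~\ref{thm:main}}

\subsection{The Space $\M$}

\begin{lemma}\label{lem:space}
$\M$ is a solid space, $L^\infty\subset\M\subset\D$, and $\hp$ is finite on
$\M$.
\end{lemma}

\begin{proof}
For $U,V\in L^0_+$, Lemma~\ref{lem:hat} gives
\begin{equation}\label{eq:sum}
  0\le\hp(U+V)\le\tfrac12\hp(2U)+\tfrac12\hp(2V).
\end{equation}
We have $T_NX=0$ for large $N$ if $X$ is bounded, and $T_NX\le T_NY$ if
$|X|\le|Y|$. So $\M$ contains $L^\infty$ and is solid. It is a linear space
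by \eqref{eq:sum} and the relations
\[
  T_N(cX)=|c|\,T_{N/|c|}X\quad(c\ne0),\qquad
  T_N(X+Y)\le2T_{N/2}X+2T_{N/2}Y.
\]
The second holds because the larger of $|X|$ and $|Y|$ is at least
$|X+Y|/2$.

Let $X\in\M$. Since $|X|\le N+T_NX$, \eqref{eq:sum} gives
$\hp(|X|)\le\frac12\varphi_0(2N)+\frac12\hp(2T_NX)$, which is finite for
large $N$. Therefore $\E[|X|Z]\le\hp(|X|)+\varphi_0^*(Z)<\infty$ for every
$Z\in\dom\varphi_0^*$. Thus $X\in\D$ and
$-\infty<\hp(X)\le\hp(|X|)<\infty$.
\end{proof}

\subsection{Dominated Convergence via Convexity}

\begin{proposition}\label{prop:key}
Let $\X\supset L^\infty$ be a solid space and $\psi:\X\to\R$ a monotone
convex extension of $\varphi_0$. Suppose that
\begin{equation}\label{eq:tail}
  \lim_{N\to\infty}\psi(\alpha T_NW)=0
  \qquad\text{for all }W\in\X\text{ and }\alpha>0.
\end{equation}
Then $\psi$ has the Lebesgue property on $\X$.
\end{proposition}

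\begin{proof}
Let $|X_n|\le Y\in\X$ and $X_n\to X$ a.s. Put $D_n:=|X_n-X|$ and $W:=2Y$, so
that $D_n\le W$. Fix $t\ge1$.

For each $n$, the function $g(s):=\psi(X+sD_n)$ is finite and convex on
$\R$, so
\[
  g(0)-g(-1)\le g(1)-g(0)\le\frac{g(t)-g(0)}t.
\]
Monotonicity of $\psi$ gives $g(-1)\le\psi(X_n)\le g(1)$, and
$g(0)=\psi(X)$. Hence
\begin{equation}\label{eq:slope}
  t\,|\psi(X_n)-\psi(X)|\le\psi(X+tD_n)-\psi(X).
\end{equation}
Next, $D_n\le(D_n\wedge N)+T_NW$, because $T_NW=W\ge D_n$ on $\{D_n>N\}$. So
$X+tD_n$ is at most the average of $3X$, $3t(D_n\wedge N)$ and $3t\,T_NW$,
and \eqref{eq:slope} yields
\begin{equation}\label{eq:key}
  t\,|\psi(X_n)-\psi(X)|\le\tfrac13\psi(3X)-\psi(X)
  +\tfrac13\varphi_0\bigl(3t(D_n\wedge N)\bigr)
  +\tfrac13\psi(3t\,T_NW).
\end{equation}
Let $n\to\infty$ with $N$ fixed. The term containing $\varphi_0$ tends to
$0$ by Assumption~\ref{as}. Then let $N\to\infty$. The last term tends to
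$0$ by \eqref{eq:tail}. We obtain
\[
  t\,\limsup_{n\to\infty}|\psi(X_n)-\psi(X)|\le\tfrac13\psi(3X)-\psi(X).
\]
The right-hand side is finite and does not depend on $t$. Since $t\ge1$ is
arbitrary, $\psi(X_n)\to\psi(X)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of (1)]
By Lemmas~\ref{lem:hat} and~\ref{lem:space}, only the Lebesgue property
remains to be shown. It follows from Proposition~\ref{prop:key} with
$\X=\M$ and $\psi=\hp|_{\M}$, for which \eqref{eq:tail} is the definition
\eqref{eq:M}.
\end{proof}

\begin{proof}[Proof of (2)]
Let $(\varphi,\X)$ be a Lebesgue extension. For $0\le Y\in\X$,
\eqref{eq:leb} and \eqref{eq:below} give
$\varphi(Y)=\lim_k\varphi_0(Y\wedge k)=\hp(Y)$. Now let $X\in\X$ and
$\alpha>0$. The variables $\alpha T_NX$ are dominated by $\alpha|X|\in\X$
and decrease to $0$, so
\[
  \hp(\alpha T_NX)=\varphi(\alpha T_NX)\to\varphi(0)=0.
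\]
Thus $X\in\M$. Applying the Lebesgue property of $\varphi$, and then that of
$\hp$ from (1), we conclude that
\[
  \varphi(X)=\lim_{k\to\infty}\varphi_0\bigl(X\one_{\{|X|\le k\}}\bigr)
  =\hp(X).\qedhere
\]
\end{proof}

\begin{remark}
Proposition~\ref{prop:key} also replaces a second Banach lattice argument in
\cite{Ow1}. Let $\psi$ be a finite monotone convex extension of $\varphi_0$
to a solid space $\X$ with $L^\infty\subset\X\subset\M$. Suppose that $\psi$
has the Fatou property, that is, $\psi(X)\le\liminf_n\psi(X_n)$ for
sequences as in \eqref{eq:leb}. In \cite[Section~6]{Ow1}, $\psi$ is shown to
have the Lebesgue property by extending it to principal bands and applying
the Namioka--Klee theorem again. Here it suffices to note that the Fatou
property, monotonicity and \eqref{eq:below} give
$\psi(Y)=\lim_k\varphi_0(Y\wedge k)=\hp(Y)$ for $0\le Y\in\X$, so that
\eqref{eq:tail} holds.
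\end{remark}

\end{document}
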